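\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\DeclareMathOperator{\tcw}{\mathbf{tcw}}
\DeclareMathOperator{\carw}{\mathbf{carw}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\gain}{gain}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\title{On the approximability of tree-cut width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one can approximate tree-cut width, the counterpart of treewidth for graph immersions. The standard algorithm, due to Kim, Oum, Paul, Sau and Thilikos, has ratio $2$ and takes time $2^{O(k^2\log k)}n^2$ on $n$-vertex graphs of tree-cut width $k$.

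We show that the exponential dependence on $k$ can be removed at the price of a logarithmic factor: a tree-cut decomposition of width $O(k\log k)$ can be found in deterministic polynomial time. Ratio $2$ can be attained in single-exponential time $2^{O(k)}n^2$, which answers the question of Kim et al.\ about the dependence on $k$. Both algorithms are based on one local search procedure for vertex partitions.

We complement this with a reduction from carving-width. Together with a recent theorem of Bonnet, it shows that no polynomial-time algorithm finds tree-cut decompositions of width within a constant factor of the optimum, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\noindent\textbf{Keywords:} tree-cut width, approximation algorithms, parameterized algorithms, important cuts, carving-width

\section{Introduction}

Most algorithms for graphs of small width start from a decomposition of the input, so a width parameter is only as useful as our ability to find such decompositions. Approximate decompositions usually suffice, and there are two natural goals. One is a polynomial-time algorithm whose ratio grows slowly with the width. The other is a constant ratio in time single-exponential in the width. For treewidth both goals have been reached. On graphs of treewidth $k$, Feige, Hajiaghayi and Lee~\cite{FHL08} obtain ratio $O(\sqrt{\log k})$ in polynomial time, and Korhonen~\cite{Korhonen21} obtains ratio $2$ in time $2^{O(k)}n$.

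This paper is about \emph{tree-cut width}, introduced by Wollan~\cite{Wollan15}. He proved that a class of graphs has bounded tree-cut width exactly when it excludes some wall as an immersion, which is the analogue of the excluded grid theorem. The parameter also has algorithmic uses. Ganian, Kim and Szeider~\cite{GKS22} showed that problems such as \textsc{Capacitated Vertex Cover} and \textsc{Capacitated Dominating Set}, which are W[1]-hard for treewidth, are fixed-parameter tractable for tree-cut width. It is also a main tool in the linear kernels for immersion deletion problems of Giannopoulou et al.~\cite{GPRTW21}.

Much less is known about computing it. Kim, Oum, Paul, Sau and Thilikos~\cite{KOPST18} proved that the exact problem is NP-complete, and gave a $2$-approximation that runs in time $2^{O(k^2\log k)}n^2$. Deciding whether the tree-cut width is at most $k$ is fixed-parameter tractable by testing for forbidden immersions; see~\cite{KOPST18,GKRT19}. As far as we know, neither of the two goals above has been reached. Our first result is a polynomial-time approximation.

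\begin{theorem}\label{thm:poly}
A deterministic polynomial-time algorithm, on input a graph $G$ and an integer $k\geq 2$, either correctly reports that $\tcw(G)>k$ or returns a tree-cut decomposition of $G$ of width $O(k\log k)$. All torso-sizes in this decomposition are at most $5k+1$.
\end{theorem}

Trying $k=2,3,\dots$ in turn gives an $O(\log \tcw(G))$-approximation. The logarithmic loss affects only the adhesion.

The algorithm of Kim et al.\ uses dynamic programming on a tree decomposition, and they show that graphs of tree-cut width $k$ can have treewidth $\Omega(k^2)$. Thus the quadratic exponent is inherent in their method, and they ask whether the running time can be improved. We reach the same ratio in single-exponential time.

\begin{theorem}\label{thm:single}
A deterministic algorithm, on input an $n$-vertex graph $G$ and an integer $k\geq 1$, runs in time $2^{O(k)}n^2$ and either correctly reports that $\tcw(G)>k$ or returns a tree-cut decomposition of $G$ of width at most $2k$.
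\end{theorem}

One cannot expect to have both polynomial time and a constant ratio.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, there is no constant $\alpha$ for which a polynomial-time algorithm computes, for every graph $G$, a tree-cut decomposition of width at most $\alpha\cdot\tcw(G)$.
\end{theorem}

Our contribution to Theorem~\ref{thm:hard} is a reduction from carving-width. The hardness of carving-width is taken from a recent preprint of Bonnet~\cite{Bonnet26}, which builds on the hardness of uniform sparsest cut~\cite{OpenAI26}.

\smallskip

Like Kim et al., we build the decomposition from the root down. The task at each node is to partition a vertex set into $O(k)$ parts, each of which is a single vertex or has few outgoing edges. The parts may be joined by $\Theta(k^2)$ edges in total, so we cannot afford to guess these edges. Instead, we start from a partition with too many parts and improve it one set at a time. The main point is that a partition which no single set improves already has $O(k)$ parts. An improving set has only $O(k)$ outgoing edges, so it can be found with the important cuts of Marx~\cite{Marx06}, or approximated by linear programming.

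Several ingredients come from min-max graph partitioning. Uncrossing sets with small boundary was used by Svitkina and Tardos~\cite{ST04}, and combined with merging by Bansal et al.~\cite{BFKMNNS14}. Our linear program is modelled on the relaxations for small-set expansion in~\cite{BFKMNNS14}, and we round it by the region growing of Garg, Vazirani and Yannakakis~\cite{GVY96}. Ratios that are logarithmic in the optimum were obtained for min-max partitioning by Anand, Lee, Li and Saranurak~\cite{ALLS24}.

\paragraph*{Paper overview}
Section~\ref{sec:prelim} contains definitions and standard tools. Theorems~\ref{thm:poly} and~\ref{thm:single} are proved in Section~\ref{sec:approx}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. We end with some questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Input graphs are simple, with $n$ vertices and $m$ edges. Auxiliary graphs may have parallel edges, which are counted with multiplicity. For disjoint vertex sets $A,B$ of a graph $G=(V,E)$, let $e(A,B)$ be the number of edges between $A$ and $B$, and let $d(A)=e(A,V\setminus A)$. For all $A,B\subseteq V$ we have the well-known inequality
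\begin{equation}\label{eq:posi}
d(A\setminus B)+d(B\setminus A)\leq d(A)+d(B).
\end{equation}
A weight function on vertices is extended to sets by summation. The one-vertex graph is regarded as $3$-edge-connected.

A \emph{tree-cut decomposition} of $G$ consists of a tree $T$ and pairwise disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V$. Deleting an edge $f$ of $T$ divides the bags, and hence $V$, into two sides. An edge of $G$ \emph{crosses} $f$ if it has an end on each side. We use the following terms.
\begin{itemize}
\item The \emph{adhesion} of $f$ is the number of edges crossing it, and $f$ is \emph{bold} if its adhesion is at least~$3$.
\item The \emph{torso-size} of a node $t$ is $|X_t|$ plus the number of bold edges incident with $t$.
\item A \emph{branch} at $t$ is the union of the bags in a component of $T-t$.
\end{itemize}
The \emph{width} is the largest adhesion or torso-size, and the \emph{tree-cut width} $\tcw(G)$ is the least width of a tree-cut decomposition of $G$. This formulation is from~\cite{GPRTW21}, where it is shown to define the same parameter as in~\cite{Wollan15}.

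\begin{observation}\label{obs:edges}
A simple graph with $\tcw(G)\leq k$ has at most $3kn$ edges.
\end{observation}

\begin{proof}
In a decomposition of width at most $k$, repeatedly delete leaves with empty bags and suppress nodes of degree two with empty bags. No adhesion increases, and fewer than $2n$ nodes remain. So at most $2kn$ edges join different bags, and at most $kn$ edges lie inside bags.
\end{proof}

Cuts with at most two edges are easy to handle. The next lemma is a variant of one in~\cite{KOPST18}. Let $(V_1,V_2)$ be a partition of $V$ into non-empty sets such that either $e(V_1,V_2)=0$, or $e(V_1,V_2)\leq 2$ and both $G[V_1]$ and $G[V_2]$ are connected. Denote the edges of the cut, when present, by $a_1a_2$ and $b_1b_2$, with $a_i,b_i\in V_i$. Let $G_i$ be $G[V_i]$, with an extra edge $a_ib_i$ if the cut has two edges and $a_i\neq b_i$.

\begin{lemma}\label{lem:twocut}
We have $\tcw(G_i)\leq\tcw(G)$ for $i=1,2$. Conversely, any tree-cut decompositions of $G_1$ and $G_2$ can be joined into one of $G$ by a tree edge of adhesion at most $2$, leaving all other adhesions and all torso-sizes unchanged.
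\end{lemma}

\begin{proof}
Intersect the bags of a decomposition of $G$ with $V_i$. If the extra edge $a_ib_i$ crosses a tree edge, then so does some edge of an $a_i$--$b_i$ path through $V_{3-i}$. Hence no adhesion or torso-size increases.

For the converse, join the node containing $a_1$ to the node containing $a_2$; if the cut is empty, join any two nodes. The new tree edge is not bold. For an edge $f$ of the tree of $G_i$, the set $V_{3-i}$ lies on the side of $a_i$. So $a_1a_2$ does not cross $f$, and $b_1b_2$ crosses $f$ exactly when the extra edge $a_ib_i$ exists and crosses $f$.
\end{proof}

We use important cuts~\cite{Marx06} in the following form; see~\cite[Section~8.2]{CyganEtAl15}.

\begin{lemma}\label{lem:important}
Given a graph $G$, a set $Y\subseteq V$, a vertex $v\notin Y$ and an integer $W$, one can compute in time $4^W W^{O(1)}(n+m)$ a family of at most $4^W$ sets with the following properties.
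\begin{itemize}
\item Each member $R$ contains $v$, avoids $Y$, induces a connected subgraph, and has $d(R)\leq W$.
\item Each set $C$ with these four properties is contained in a member $R$ with $d(R)\leq d(C)$.
\end{itemize}
\end{lemma}

\section{Approximation algorithms for tree-cut width}\label{sec:approx}

The two algorithms share one scheme. We give the scheme, establish the facts needed for both, and then implement its main step in two ways.

\subsection{Description of the algorithm}

The scheme has two parameters $W\geq 2k$ and $N\geq k$, both depending on $k$. It returns a decomposition with adhesions at most $W$ and torso-sizes at most $N+1$, or it \emph{rejects}, that is, reports that $\tcw(G)>k$.

\subparagraph*{Step 1} \emph{Reject if $m>3kn$. Otherwise, break $G$ into $3$-edge-connected graphs.}\\
We apply Lemma~\ref{lem:twocut} for as long as possible. A cut of size at most two can be found in linear time~\cite{NI92}, and both sides of a minimum cut of a connected graph are connected. There are fewer than $n$ applications, and the total number of edges does not grow, so this takes time $O(kn^2)$. Steps 2 and 3 are applied to each resulting graph, which we again call $G=(V,E)$. The decompositions are then joined by Lemma~\ref{lem:twocut}.

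\subparagraph*{Step 2} \emph{If $|V|\leq k$, use a single bag. Otherwise, find a cut $(S_1,S_2)$ with non-empty sides and at most $k$ edges, or reject if there is none.}\\
This takes $|V|-1$ flow computations of $O(km)$ time each. We create two adjacent nodes and assign $S_1$ and $S_2$ to them. Since $G$ is $3$-edge-connected, we have $k\geq 3$ from here on.

\subparagraph*{Step 3} \emph{Process every node to which a set $S$ has been assigned.}\\
We maintain that $\varnothing\neq S\neq V$ and $d(S)\leq W$. If $|S|\leq k$, then $S$ becomes the bag of the node. Suppose that $|S|>k$. Call a set $A$ \emph{light} if $\varnothing\neq A\subsetneq S$ and $d(A)\leq W$. Call a partition of $S$ \emph{admissible} if every part is light or is a single vertex. A \emph{split} of $S$ is an admissible partition with at most $N$ parts. We compute a split or reject, as explained in Section~\ref{sec:tradeoffs}. The one-vertex parts form the bag of the node, and every other part is assigned to a new child.

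\subsection{Correctness}

\begin{claim}\label{cl:scheme}
Suppose that Step 3 rejects only if $\tcw(G)>k$. Then the scheme rejects only if the input has tree-cut width more than $k$. It computes at most $n$ splits, and the decomposition it returns has adhesions at most $W$ and torso-sizes at most $N+1$.
\end{claim}

\begin{proof}
Rejection in Step 1 is justified by Observation~\ref{obs:edges}. If $|V|>k$, then a decomposition of width at most $k$ has two non-empty bags, and a tree edge between them gives the cut sought in Step 2. By Lemma~\ref{lem:twocut}, a correct rejection for one of the graphs from Step 1 is also correct for the input.

The edge above a node with assigned set $S$ has adhesion $d(S)\leq W$. The torso-size of that node is at most $N+1$. Every split has at least two parts, so there are at most $n$ splits.
\end{proof}

In the rest of Section~\ref{sec:approx}, we fix a $3$-edge-connected graph $G$, an integer $k\geq 3$, and a set $S$ that has to be split. Put $D=d(S)$, so that $0<D\leq W$. For $A\subseteq S$, write
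\[
\inn(A)=e(A,S\setminus A),\qquad \out(A)=e(A,V\setminus S).
\]
Then $d(A)=\inn(A)+\out(A)$, and $\out$ is a weight function on $S$ of total weight $D$. The following claim is essentially due to Kim et al.~\cite{KOPST18}.

\begin{claim}\label{cl:star}
If $\tcw(G)\leq k$, then $S$ is the disjoint union of a set $X$ and non-empty sets $A_1,\dots,A_p$ such that $|X|+p\leq k$, and $\inn(A_i)\leq k$ and $\out(A_i)\leq D/2$ for all $i$.
\end{claim}

\begin{proof}
Take a decomposition of width at most $k$, and give each node $t$ the weight $\out(X_t\cap S)$. Choose $t$ such that every component of $T-t$ has weight at most $D/2$. Let $Z_1,\dots,Z_p$ be the branches at $t$ that meet $S$, and set $X=X_t\cap S$ and $A_i=Z_i\cap S$. Then $\inn(A_i)\leq d(Z_i)\leq k$ and $\out(A_i)\leq D/2<D$. In particular $Z_i\neq V$, so $d(Z_i)\geq 3$. Thus $t$ is incident with at least $p$ bold edges, and $|X|+p\leq k$.
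\end{proof}

Whenever we assume that $\tcw(G)\leq k$, the symbols $X,A_1,\dots,A_p$ refer to one fixed choice of these sets. Each $A_i$ is light, because $k+D/2\leq W$. The algorithms do not know these sets; we use them only in the analysis.

We now define the local improvement. Let $\cP$ be a partition of $S$. An edge of $G[S]$ is \emph{separated} if its ends lie in different parts. Let $b(v)$ be the number of separated edges incident with $v$. For $A\subseteq S$, let $s(A)$ be the number of separated edges with both ends in $A$, and let $c(A)$ be the number of non-separated edges of $G[S]$ with exactly one end in $A$. Define
\[
\gain(A)=s(A)-c(A).
\]
If we remove the vertices of $A$ from their parts and add $A$ as a new part, the number of separated edges drops by exactly $\gain(A)$. Since $b(A)=2s(A)+\inn(A)-c(A)$ and $c(A)\leq\inn(A)$,
\begin{equation}\label{eq:gain}
2\gain(A)=b(A)-\inn(A)-c(A)\geq b(A)-2\inn(A).
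\end{equation}
Adding $A$ as a part may destroy admissibility, because what remains of an old part can have a large boundary. However, giving such a part back only increases the gain.

\begin{claim}\label{cl:exchange}
Let $\cP$ be admissible, and let $A$ be light with $\gain(A)>0$. In time $O(|\cP|m)$ one can find a light set $A'\subseteq A$ such that
\[
\cP'=\{A'\}\cup\{P\setminus A' : P\in\cP,\ P\not\subseteq A'\}
\]
has fewer separated edges than $\cP$, and $d(P\setminus A')\leq d(P)$ for all $P\in\cP$. In particular, $\cP'$ is admissible.
\end{claim}

\begin{proof}
Consider the parts $P$ one at a time, and replace $A$ by $A\setminus P$ whenever $d(P\setminus A)>d(P)$. Such a replacement does not affect the intersection of $A$ with any other part. By~\eqref{eq:posi}, it decreases $d(A)$.

It also increases the gain. Let $Y=A\cap P$, $\lambda=e(Y,P\setminus A)$ and $\mu=e(Y,A\setminus P)$. Then
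\[
0<d(P\setminus A)-d(P)=\lambda-e(Y,V\setminus P)\leq\lambda-\mu .
\]
The edges between $Y$ and $A\setminus P$ are separated, and the edges inside $P$ are not. So removing $Y$ decreases $s(A)$ by $\mu$ and $c(A)$ by $\lambda$, and the gain grows by $\lambda-\mu$.

The final set $A'$ therefore has positive gain. Hence it is non-empty and light, and it has the required properties.
\end{proof}

We refer to the passage from $\cP$ to $\cP'$ as an \emph{exchange with $A$}. A \emph{merge} replaces two parts by their union, provided that the union is light. An exchange decreases the number of separated edges and adds at most one part. A merge decreases the number of parts and creates no separated edges.

\subsection{Time/quality trade-offs}\label{sec:tradeoffs}

It remains to find light sets of positive gain, and to show that few parts are left when we no longer find any.

\paragraph*{Single-exponential time}
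Here we take $W=2k$ and $N=2k-1$.

\begin{lemma}\label{lem:single}
In time $2^{O(k)}m$ one can find an admissible partition of $S$ with at most $2k-1$ parts, or conclude that $\tcw(G)>k$.
\end{lemma}

\begin{proof}
For $v\in S$, let $\cF(v)$ be the union of the families given by Lemma~\ref{lem:important} for $Y=(V\setminus S)\cup\{z\}$, where $z$ ranges over the vertices of $S\setminus\{v\}$ with $\out(z)>0$. There are at most $2k$ choices of $z$. So $\cF(v)$ consists of at most $2k\cdot 16^k$ light sets and can be computed in time $2^{O(k)}m$.

\begin{claim}\label{cl:push}
Assume that $\tcw(G)\leq k$. If $C$ is a component of some $G[A_i]$ and $v\in C$, then some $R\in\cF(v)$ satisfies $C\subseteq R$ and $\inn(R)\leq\inn(C)$.
\end{claim}

\begin{proof}
We have $d(C)\leq d(A_i)\leq 2k$. As $\out(C)<D$, the set $C$ misses a vertex $z\in S$ with $\out(z)>0$. Lemma~\ref{lem:important} gives $R\in\cF(v)$ with $C\subseteq R$ and $d(R)\leq d(C)$. Since $\out(R)\geq\out(C)$, we get $\inn(R)\leq\inn(C)$.
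\end{proof}

\emph{The initial partition.}
Start with an empty set $H$ and an empty collection of light sets. While some $v\in S$ lies neither in $H$ nor in a set of the collection, compute $\cF(v)$. If it is empty, put $v$ in $H$; otherwise, add all its members to the collection.

If $\tcw(G)\leq k$, then by Claim~\ref{cl:push} we have $H\subseteq X$, and every round covers a new vertex of $X$ or completes the covering of a component of some $G[A_i]$. The graph $G[A_i]$ has at most $d(A_i)$ components. So there are at most $|X|+pk+D\leq k^2+2k$ rounds, and we reject if more are needed.

Next, make the sets of the collection disjoint. For each pair $P,Q$ of them, \eqref{eq:posi} allows us to replace $P$ by $P\setminus Q$, or $Q$ by $Q\setminus P$, without increasing $d$. The union is preserved, and one pass over the pairs suffices because sets only shrink. Discard empty sets and add the vertices of $H$ as one-vertex parts. This gives an admissible partition $\cP$ with $2^{O(k)}$ parts, in which every part outside $H$ is light.

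No set in any family $\cF(v)$ meets $H$. Indeed, if $u\in R\in\cF(v)$, then Lemma~\ref{lem:important}, applied with $u$ in place of $v$ and with $C=R$, shows that $\cF(u)\neq\varnothing$.

\smallskip
\emph{Local search.}
Apply the following operations for as long as possible.
\begin{itemize}
\item Merge two parts outside $H$.
\item If $v\in S$ has $b(v)>0$ and some $R\in\cF(v)$ has positive gain, exchange with $R$.
\end{itemize}
The vertices of $H$ stay one-vertex parts, and all other parts stay light. Edges inside $H$ are always separated. Every other separated edge leaves a light part, so initially there are $2^{O(k)}$ of those. Hence there are $2^{O(k)}$ exchanges and $2^{O(k)}$ merges. At all times, the number of parts and the number of vertices with $b(v)>0$ are $2^{O(k)}$. The total time is $2^{O(k)}m$.

Let $\cP$ be the final partition. We return it if it has at most $2k-1$ parts, and reject otherwise. The next two claims justify the rejection.

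\begin{claim}\label{cl:localopt}
If $\tcw(G)\leq k$, then $b(A_i)+e(A_i,H)\leq 2\inn(A_i)$ for all $i$.
\end{claim}

\begin{proof}
All three quantities are additive over the components of $G[A_i]$. So if the claim fails, some component $C$ has $b(C)+e(C,H)>2\inn(C)$. Edges between $C$ and $H$ are separated, so $C$ contains a vertex $v$ with $b(v)>0$. Take $R\in\cF(v)$ from Claim~\ref{cl:push}. As $R$ avoids $H$, we have $c(R)\leq\inn(R)-e(R,H)$, and~\eqref{eq:gain} gives
\[
2\gain(R)\geq b(R)+e(R,H)-2\inn(R)\geq b(C)+e(C,H)-2\inn(C)>0 .
\]
Then the search would not have stopped.
\end{proof}

\begin{claim}\label{cl:count}
If $\tcw(G)\leq k$, then $|\cP|\leq 2k-1$.
\end{claim}

\begin{proof}
Suppose that $|\cP|\geq 2k$, and let $x=|X|$. Let $\cQ$ be the set of parts disjoint from $X$, and let $U$ be their union. Write $q=|\cQ|=2k-x+j$, where $j\geq 0$; note that $q\geq k\geq 3$. Let $F$ be the number of edges joining different members of $\cQ$, and put
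\[
\sigma=\sum_{P\in\cQ}d(P)=2F+d(U)=b(U)+\out(U).
\]
We have $U\subseteq A_1\cup\dots\cup A_p$ and $p\leq k-x$. So Claim~\ref{cl:localopt} yields
\begin{equation}\label{eq:upper}
\sigma\leq 2k(k-x)-e(U,H)+2k .
\end{equation}
Distinct $P,Q\in\cQ$ lie outside $H$ and cannot be merged, and $P\cup Q\neq S$. Hence $d(P)+d(Q)-2e(P,Q)\geq 2k+1$. Summing over all pairs gives $(q-1)\sigma-2F\geq\binom q2(2k+1)$, that is,
\begin{equation}\label{eq:lower}
2\sigma\geq q(2k+1)+\frac{4F}{q-1}.
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:slack}
j(2k+1)+\frac{4F}{q-1}+2e(U,H)\leq 2k-x(2k-1).
\end{equation}
This forces $j=0$ and $x\leq 1$.

Suppose that $x=0$. Then $q=2k$ and $U=S$. By~\eqref{eq:slack} we have $2F\leq k(2k-1)$, and so $\sigma=2F+D\leq k(2k+1)$. Now~\eqref{eq:lower} implies $F=0$. But then $\sigma\leq 2k$, contrary to~\eqref{eq:lower}.

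Suppose that $x=1$. Then $q=2k-1$, and~\eqref{eq:slack} gives $e(U,H)=0$ and $2F\leq k-1$. The set $S\setminus U$ is the part containing the vertex of $X$. It is either light or a vertex of $H$, and in both cases $e(U,S\setminus U)\leq 2k$. Hence $d(U)\leq 4k$ and $2\sigma\leq 10k-2$. By~\eqref{eq:lower} we have $2\sigma\geq 4k^2-1$, which is impossible for $k\geq 3$.
\end{proof}

This completes the proof of Lemma~\ref{lem:single}.
\end{proof}

\paragraph*{Polynomial time}
Now we take $W=1100\,k\lceil\ln k\rceil$ and $N=5k$. We look for a set of positive gain by examining only $k^{O(1)}$ edge ends. This is why the loss is logarithmic in $k$ rather than in $n$.

\begin{lemma}\label{lem:lp}
Let $\cP$ be an admissible partition of $S$ with more than $5k$ parts, no two of which can be merged. In polynomial time one can find a light set of positive gain, or conclude that $\tcw(G)>k$.
\end{lemma}

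\begin{proof}
At most one part $P$ has $d(P)\leq W/2$, since two such parts could be merged. Choose $5k$ parts with $d(P)>W/2$. For each of them, select $W/2$ edges of $G$ leaving it, and put a mark on the end of each selected edge that lies in the part. Let $\beta(v)$ be the number of marks on $v$, and let $K=\{v:\beta(v)>0\}$. Then $\beta(v)\leq b(v)+\out(v)$. By~\eqref{eq:gain}, it suffices to find a light set $A$ with
\begin{equation}\label{eq:goal}
\beta(A)>2\inn(A)+\out(A).
\end{equation}
Put $L=\ln(|K|+1)$. Since $|K|\leq 5kW/2$ and $k\geq 3$, we have $L\leq\ln(3300k^3)\leq 7.1\lceil\ln k\rceil$, and hence
\begin{equation}\label{eq:W}
144\,kL\leq W .
\end{equation}

\emph{The linear program.}
For each integer $B$ with $5W/2\leq B\leq 5kW/2$, consider the following system. Its variables are a length $\ell_f\geq 0$ for each edge $f$ of $G[S]$, a value $y_u\in[0,1]$ for each $u\in K$, and a value $z_{uv}\geq 0$ for each $u\in K$ and $v\in S$.
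\begin{align}
&\sum_f\ell_f\leq k,\qquad \sum_{u\in K}\beta(u)\,y_u\geq B, \label{lp:budget}\\
&z_{uu}=y_u,\qquad |z_{uv}-z_{uv'}|\leq\ell_f && (u\in K,\ f=vv'\in E(G[S])), \label{lp:lip}\\
&\sum_{v\in S}\beta(v)\,z_{uv}\leq B\,y_u,\qquad \sum_{v\in S}\out(v)\,z_{uv}\leq\frac D2\,y_u && (u\in K). \label{lp:spread}
\end{align}

Suppose that $\tcw(G)\leq k$. At least $5k-|X|\geq 5p$ of the chosen parts avoid $X$, and in particular $p\geq 1$. Hence some $A_i$ has $\beta(A_i)\geq 5W/2$. The system for $B=\beta(A_i)$ then has the following solution. Let $\ell_f=1$ if $f$ has exactly one end in $A_i$, let $y_u=1$ if $u\in A_i$, and let $z_{uv}=1$ if $u,v\in A_i$. All other variables are $0$. So we may reject if none of the systems is feasible. Otherwise, fix $B$ and a solution.

\smallskip
\emph{Rounding.}
We construct disjoint sets $C_1,C_2,\dots$ as follows. Let $R_1=S$. If $R_j$ contains no $u\in K$ with $y_u>0$, stop. Otherwise choose $u_j\in R_j\cap K$ such that $\eta_j=y_{u_j}$ is maximum. Let $C(r)$ be the set of vertices at distance at most $r$ from $u_j$ in $G[R_j]$, with respect to the lengths $\ell$. Let $\Lambda(r)$ be the total length of the edges of $G[R_j]$ with at least one end in $C(r)$.

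\begin{claim}\label{cl:region}
There is a radius $r\in[0,\eta_j/3)$ such that
\[
\eta_j\cdot e\bigl(C(r),R_j\setminus C(r)\bigr)\leq 3L\left(\frac{k}{|K|}+\Lambda(r)\right).
\]
\end{claim}

\begin{proof}
Let $g(r)=e(C(r),R_j\setminus C(r))$ and $h(r)=k/|K|+\int_0^r g(\rho)\,d\rho$. An edge $f$ contributes at most $\ell_f$ to the integral, and only if it has an end in $C(r)$. So $h(r)\leq k/|K|+\Lambda(r)\leq(|K|+1)h(0)$. If the claim failed, we would have $g(r)/h(r)>3L/\eta_j$ on all of $[0,\eta_j/3)$. Integrating gives $\ln h(\eta_j/3)-\ln h(0)>L$, a contradiction.
\end{proof}

There are at most $|S|$ different sets $C(r)$, so a suitable one can be found by inspection. Call it $C_j$, and put $R_{j+1}=R_j\setminus C_j$. The process ends after at most $|K|$ rounds, and $1\geq\eta_1\geq\eta_2\geq\dots>0$.

By~\eqref{lp:lip}, every $v\in C_j$ has $z_{u_jv}\geq 2\eta_j/3$. So~\eqref{lp:spread} gives
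\begin{equation}\label{eq:small}
\beta(C_j)\leq\tfrac32B,\qquad \out(C_j)\leq\tfrac34D .
\end{equation}
Each edge is counted in $\Lambda$ in at most one round. Summing Claim~\ref{cl:region} over the rounds therefore gives $\sum_j\eta_j\,e(C_j,R_{j+1})\leq 6kL$. An edge counted by $\inn(C_j)$ goes either to $R_{j+1}$ or to some $C_i$ with $i<j$. In the second case it is counted by $e(C_i,R_{i+1})$, and $\eta_j\leq\eta_i$. Thus $\sum_j\eta_j\inn(C_j)\leq 12kL$. Together with~\eqref{eq:W} and $\sum_j\eta_j\out(C_j)\leq D\leq W$, this shows that
\[
\sum_j\eta_j\bigl(12\inn(C_j)+\out(C_j)\bigr)\leq 2W .
\]
On the other side, every $u\in K$ with $y_u>0$ lies in some $C_j$ with $\eta_j\geq y_u$. So~\eqref{lp:budget} gives $\sum_j\eta_j\beta(C_j)\geq B$. Consequently one of the sets $A=C_j$ satisfies
\[
12\inn(A)+\out(A)\leq\frac{2W}{B}\,\beta(A).
\]
Since $B>2W$ and $\beta(A)>0$, this implies~\eqref{eq:goal}. By~\eqref{eq:small}, the right-hand side is at most $3W$, so $\inn(A)\leq W/4$. Also $\out(A)\leq 3D/4$. Hence $A\neq S$ and $d(A)\leq W$, so $A$ is light.
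\end{proof}

We can now prove the two algorithmic theorems.

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:single}]
For Theorem~\ref{thm:single}, run the scheme with $W=2k$ and $N=2k-1$, using Lemma~\ref{lem:single} in Step~3. By Claim~\ref{cl:scheme}, the width is at most $2k$. There are at most $n$ splits and $m\leq 3kn$, so the running time is $2^{O(k)}n^2$.

For Theorem~\ref{thm:poly}, take $W=1100\,k\lceil\ln k\rceil$ and $N=5k$. To split $S$, start from the partition into single vertices. While there are more than $5k$ parts, merge two of them if possible. Otherwise, apply Lemma~\ref{lem:lp}, and either reject or exchange with the set that it returns. There are at most $m$ exchanges and at most $n+m$ merges, so this takes polynomial time. Claim~\ref{cl:scheme} gives the stated bounds.
\end{proof}

\section{Hardness of constant-factor approximation}\label{sec:hard}

A \emph{carving} of a graph $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Its width is the largest number of edges of $G$ crossing one tree edge. The \emph{carving-width} $\carw(G)$ is the least width of a carving~\cite{ST94}. We reduce from the following result.

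\begin{theorem}[Bonnet~\cite{Bonnet26}]\label{thm:bonnet}
For every fixed $r>1$, it is NP-hard to approximate the carving-width of cubic graphs within a factor of $r$.
\end{theorem}

The theorem does not transfer directly, even to cubic graphs. A node of a tree-cut decomposition of width $k$ may have $k$ branches joined by about $k^2$ edges, while a node of a carving has only three. We remove this advantage by attaching many copies of the graph to one new vertex. The branches at that vertex then have to be shared among the copies, so some copy is cut cheaply. The edges to the new vertex make this cut balanced. A similar use of extra edges to force balance appears in the NP-hardness proof of~\cite{KOPST18}.

For the rest of the section, let $\alpha\geq 1$ be a fixed integer. Suppose that $\mathcal A$ is a polynomial-time algorithm that finds, for every simple graph, a tree-cut decomposition of width at most $\alpha$ times the optimum.

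\begin{lemma}\label{lem:separator}
Let $G$ be a graph of maximum degree at most three, let $k\geq 1$, and put $M=1600\alpha^4k$. Let $S\subseteq V(G)$ satisfy $M<d(S)\leq M+3$. In time polynomial in $n$ and $k$, one can either conclude that $\carw(G)>k$, or partition $S$ into non-empty sets $S_1,S_2$ with $d(S_1),d(S_2)\leq d(S)$.
\end{lemma}

\begin{proof}
As before, write $D=d(S)$ and $\out(A)=e(A,V(G)\setminus S)$ for $A\subseteq S$. Set
\[
s=40\alpha^2,\qquad a=5\alpha ks,\qquad w=4a .
\]
Then $M=8\alpha a=2\alpha w$ and $D\leq 9\alpha a$.

\paragraph*{The construction}
Take $ks$ disjoint copies of $G[S]$, and replace each of their edges by $s$ parallel edges. Add a vertex $z$, and join it to every copy of each $v\in S$ by $\out(v)$ parallel edges. Call the result $G^*$.

\begin{claim}\label{cl:yes}
If $\carw(G)\leq k$, then $\tcw(G^*)\leq w$.
\end{claim}

\begin{proof}
Root a carving of width at most $k$ by subdividing one of its edges, so that every node has at most two children. Give weight $\out(v)\leq 3$ to each leaf $v\in S$, and weight $0$ to all other nodes. While the component of the root has weight more than $2a$, choose a lowest node whose subtree in this component has weight more than $a$, and delete the edge above it. That subtree has weight at most $2a$. Fewer than $D/a\leq 9\alpha$ edges are deleted, so we obtain at most $10\alpha$ pieces, each of weight at most $2a$.

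We decompose $G^*$ as follows. Take a root with bag $\{z\}$. For each copy of $G[S]$, take a copy of every piece and make its top node a child of the root. Put each vertex of that copy of $G[S]$ in the bag of the corresponding leaf, and leave the other bags empty.

The root has torso-size at most $1+10\alpha ks\leq w$, and the other nodes have torso-size at most $4$. The vertices below a tree edge form a copy of some set $Z\subseteq S$ with $\out(Z)\leq 2a$. Each edge of $G[S]$ leaving $Z$ crosses, in the carving, the corresponding tree edge or one of the deleted edges. So there are at most $10\alpha k$ such edges, and the adhesion is at most $10\alpha ks+2a=w$.
\end{proof}

\paragraph*{Applying the algorithm}
Subdivide every edge of $G^*$ once to obtain a simple graph. A decomposition of $G^*$ of width at most $w$ extends to this graph: put each new vertex in a new leaf, attached to the node of one of its two neighbours. The new tree edges have adhesion $2$, and the other adhesions do not change. Conversely, deleting the new vertices from the bags of any decomposition gives a decomposition of $G^*$ of no larger width.

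Run $\mathcal A$ on the subdivided graph. If the returned width exceeds $\alpha w$, then $\carw(G)>k$ by Claim~\ref{cl:yes}. Otherwise, we obtain a decomposition of $G^*$ of width at most $\alpha w$.

\begin{claim}\label{cl:no}
From a decomposition of $G^*$ of width at most $\alpha w$, one can compute a partition of $S$ with at most $M/4$ separated edges in which every part $P$ has $\out(P)\leq D/2$.
\end{claim}

\begin{proof}
Let $t$ be the node whose bag contains $z$. The non-empty branches at $t$ and the single vertices of $X_t\setminus\{z\}$ partition $V(G^*)\setminus\{z\}$. This induces a partition of each copy of $S$. A branch has at most $\alpha w=M/2$ edges to $z$, and a single vertex has at most three. So all parts satisfy $\out(P)\leq D/2$.

We count the separated edges of $G[S]$, summed over all copies. At most $3|X_t|$ of them have an end in $X_t$. Each of the others corresponds to $s\geq 3$ parallel edges that cross a tree edge at $t$. That tree edge is bold, and it accounts for at most $\alpha w/s$ separated edges. Since $3\leq\alpha w/s$ and $t$ has torso-size at most $\alpha w$, the total is at most $(\alpha w)^2/s$. So one of the $ks$ copies has at most
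\[
\frac{(\alpha w)^2}{ks^2}=\frac{(20\alpha^2ks)^2}{ks^2}=400\alpha^4k=\frac M4
\]
separated edges.
\end{proof}

Take the partition from Claim~\ref{cl:no}. If some part has $\out(P)\geq D/4$, let $S_1$ be that part. Otherwise, add parts to $S_1$ until $\out(S_1)\geq D/4$. In both cases $D/4\leq\out(S_1)\leq D/2$. Let $S_2=S\setminus S_1$. Both sets are non-empty, and $d(S_i)\leq 3D/4+M/4\leq D$ for $i=1,2$.
\end{proof}

\begin{lemma}\label{lem:carving}
The carving-width of graphs of maximum degree at most three can be approximated in polynomial time within a factor of $1600\alpha^4+3$.
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Given $k\geq 1$, let $M=1600\alpha^4k$. Starting from $V(G)$, recursively divide every set $S$ with $|S|\geq 2$ into two non-empty sets, maintaining $d(S)\leq M+3$. If $d(S)\leq M$, split off an arbitrary vertex; the invariant is preserved because degrees are at most three. Otherwise, apply Lemma~\ref{lem:separator}. Either we conclude that $\carw(G)>k$, or the recursion tree is a carving of width at most $M+3$. The least $k$ for which a carving is found is at most $\carw(G)$.
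\end{proof}

By Lemma~\ref{lem:carving} and Theorem~\ref{thm:bonnet}, the existence of $\mathcal A$ implies $\mathrm{P}=\mathrm{NP}$. This proves Theorem~\ref{thm:hard}.

\section{Conclusion}\label{sec:conclusion}

Tree-cut decompositions can be approximated within a factor of $O(\log k)$ in polynomial time and within a factor of $2$ in single-exponential time. A constant factor in polynomial time would imply $\mathrm{P}=\mathrm{NP}$. We leave the following questions open.
\begin{itemize}
\item Is ratio $O(\sqrt{\log k})$ possible in polynomial time, as it is for treewidth? In our algorithm, only the rounding in Lemma~\ref{lem:lp} loses more than a constant factor.
\item Is there a constant-factor approximation running in time $2^{O(k)}n$? Each of our splits takes this much time, but there may be linearly many of them.
\item The reduction in Section~\ref{sec:hard} uses the decomposition itself. Is it also NP-hard to estimate the value $\tcw(G)$ within every constant factor?
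\end{itemize}

\end{document}
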